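\documentclass[10pt,aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ei}{\eta_\infty}

\begin{document}

\title{Free streaming and the future conformal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A universe with a positive cosmological constant reaches a future conformal boundary in finite conformal time, and it has been proposed that continuing perturbations through this boundary quantises their wave numbers. We treat this boundary value problem with the Boltzmann hierarchy left untruncated. For a flat or open universe with an arbitrary recombination and reionisation history, we prove that a mode which is mirrored at the boundary, or which evolves regularly into a time-reversed second big bang, carries no microwave background anisotropy or polarisation at any time. The spectrum of adiabatic palindromic modes is therefore empty. In a closed universe with massless neutrinos it is finite, whatever the curvature. Quantisation does survive if scattering beyond the boundary keeps its arrow of time, and for a universe of radiation and $\Lambda$ we derive the new quantisation rule. A reflecting boundary and a continuing universe thus make different predictions.
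\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

The observed acceleration of the Universe~\cite{Riess,Planck}, if due to a cosmological constant, leaves only a finite amount of conformal time before a ``future conformal boundary'' (FCB) is reached. Lasenby, Handley, Bartlett and Negreanu~\cite{LHBN} showed that the background and its linear perturbations can be continued through the FCB, towards a second big bang which mirrors the first. They required the perturbations to stay finite there, and found that this selects a discrete set of wave numbers, whose modes are symmetric or antisymmetric about the FCB. These ``palindromic'' modes were obtained for a perfect radiation fluid, and for a Boltzmann hierarchy cut off above $\ell=2$.

The proposal has since been developed in several directions. Bartlett et al.~\cite{BHL} treated matter and radiation together, and compared the spectrum with the cosmic microwave background (CMB). Prathaban and Handley~\cite{PH} restored the higher multipoles and noticed that these bring infinitely many conditions at the FCB. They met the conditions by regarding the multipoles at the end of recombination as free parameters, and obtained a spectrum which fits the data as well as $\Lambda$CDM. Deng and Handley~\cite{DH1,DH2} took the idea to closed universes, in the context of the $CPT$-symmetric cosmology of Refs.~\cite{BFT,BT}. Matching the palindromic wave numbers to the harmonics of the three-sphere led them to discrete curvatures, $\Omega_K=-0.076,-0.039,-0.024,\ldots$.

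The multipoles at recombination are, however, fixed by the earlier evolution. The works just described therefore leave open which modes satisfy the complete equations all the way from the big bang to the FCB. This is the question we address.

We begin in \cref{sect:simple} with the universe of Ref.~\cite{LHBN}, containing radiation and $\Lambda$, where the mechanism is easiest to see. Once all multipoles are kept, no palindromic mode remains. We then show that a discrete spectrum reappears if the radiation is allowed to recouple irreversibly beyond the FCB, and find its asymptotic form.

In \cref{sect:general} we add matter, Thomson scattering with a general ionisation history, polarisation, negative curvature, and vector and tensor modes. Our main result is that the boundary condition then forces the CMB to be exactly isotropic and unpolarised throughout its history. Closed universes need a different method, since their hierarchy terminates. In \cref{sect:closed} we show that, in the presence of massless neutrinos, they have at most finitely many adiabatic palindromic modes for any value of the curvature. \Cref{sect:interp} relates these findings to the published spectra.

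We use the line-of-sight solution of the Boltzmann equation~\cite{SZ,HSWZ} and the density variables of Bashinsky and Seljak~\cite{BS}. We also borrow an idea from inverse problems, where analytic continuation in frequency is a standard way to prove uniqueness for integrals along light rays~\cite{Stefanov}. Related work recovers metric perturbations and Boltzmann sources from the CMB~\cite{VW,Wang}. Here the distribution at the final time is not given: only its parity is known, and we show that this is already decisive.

A reader may wonder whether a negative result of this kind could be avoided by better modelling of recombination. We have arranged the main argument to answer this. It uses neither the shape of the visibility function nor the Einstein equations, and it involves no numerical integration.

\section{Perturbations in a flat-$\Lambda$ universe with free-streaming radiation}
\label{sect:simple}

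For scalar perturbations we use the metric
\be
ds^2=a^2\left[(1+2\Psi)d\eta^2-(1-2\Phi)\gamma_{ij}dx^idx^j\right],
\ee
where $\gamma_{ij}$ has constant curvature $\kappa$. An overdot means $d/d\eta$, and we write
\be
\Hc=\dot a/a,\qquad s=1/a,\qquad W=\Phi+\Psi .
\ee
The big bang is at $\eta=0$ and the FCB at $\eta=\ei$.

In this section $\kappa=0$ and we adopt the units of Ref.~\cite{LHBN}, in which $\Lambda=1$ and $8\pi G\rho=s^4$. Our $k$ is then their $K$. The background satisfies $3\dot s^2=1+s^4$. Its solution is analytic and odd about $\ei\approx3.21135$, and has a second big bang at $2\ei$. The radiation is a perfect fluid until a time $\eta_*<\ei$, after which it streams freely. We put $T=\ei-\eta_*$, so that the mirror image of decoupling is at $\eta_r=\ei+T$.

\subsection{Features of the free-streaming solution}

Let $\mu$ be the cosine of the angle between the photon direction and the wave vector. We expand the temperature perturbation as
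\be
\Theta=\sum_{\ell\ge0}(-i)^\ell\sqrt{2\ell+1}\,x_\ell P_\ell(\mu),
\ee
so that the density, velocity and anisotropic stress of Ref.~\cite{LHBN} are $\delta=4x_0$, $V=\sqrt3x_1$ and $\Pi=12x_2/\sqrt5$. It is convenient to work with $D=\Theta-\Phi$, whose monopole is $d=x_0-\Phi$. The collisionless Boltzmann equation is then
\be
\dot D=-ik\mu\,(D+W),
\label{eqn:boltz}
\ee
and the Einstein equations give
\be
\begin{aligned}
(k^2+2s^2)\Phi&=-2s^2d+2s\dot sV/k,\\
k^2(\Phi-\Psi)&=4s^2x_2/\sqrt5 .
\end{aligned}
\label{eqn:constraints}
\ee
This system is regular at the FCB, where both potentials vanish. Integrating from decoupling gives
\be
\begin{aligned}
D(\eta,\mu)={}&e^{-ik\mu(\eta-\eta_*)}\left(d^*-i\sqrt3\mu x_1^*\right)\\
&-ik\mu\int_{\eta_*}^{\eta}e^{-ik\mu(\eta-\eta')}W(\eta')\,d\eta',
\end{aligned}
\label{eqn:los}
\ee
where a star denotes the value at $\eta_*$.

Although only $-1\le\mu\le1$ is physical, \cref{eqn:los} defines an entire function of $\mu$, which solves \cref{eqn:boltz} for all complex $\mu$. The sources lie in the past, so the exponentials have modulus at most one in the lower half plane. Hence
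\be
|D(\eta,\mu)|\le C(1+|\mu|)\quad\text{for}\quad {\rm Im}\,\mu\le0 .
\label{eqn:halfplane}
\ee

\subsection{Absence of palindromic modes}

Reflection about the FCB sends $\eta\mapsto2\ei-\eta$ and $\mu\mapsto-\mu$. A symmetric mode therefore has no odd multipoles at $\ei$, and an antisymmetric mode no even ones. Alternatively one may ask, as Ref.~\cite{LHBN} does for $\Pi$, that the radiation should be a perfect fluid again when it arrives at $\eta_r$. We now show the following.

\emph{For every $k>0$, a mode which is symmetric or antisymmetric at the FCB is identically zero. So is a mode with $x_\ell(\eta_r)=0$ for all $\ell\ge2$.}

In the first case set $\eta_1=\ei$. We have $D(\eta_1,\mu)=\pm D(\eta_1,-\mu)$ on $[-1,1]$, and so for all complex $\mu$. The bound in \cref{eqn:halfplane} then holds at $\eta_1$ in the upper half plane too. In the second case set $\eta_1=\eta_r$. Now $D(\eta_1,\mu)$ is linear in $\mu$, and the same is true.

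For $\eta_*\le\eta\le\eta_1$ we can also integrate backwards:
\be
\begin{aligned}
D(\eta,\mu)={}&e^{ik\mu(\eta_1-\eta)}D(\eta_1,\mu)\\
&+ik\mu\int_{\eta}^{\eta_1}e^{ik\mu(\eta'-\eta)}W(\eta')\,d\eta' .
\end{aligned}
\ee
These exponentials are bounded in the upper half plane. Thus $|D|\le C(1+|\mu|)$ in the whole plane, and Liouville's theorem gives $D=d-i\sqrt3\mu x_1$ at each of these times.

Inserting this in \cref{eqn:boltz} and comparing powers of $\mu$, we find $x_1=0$, $d+W=0$ and $\dot d=0$. Since $W$ vanishes at the FCB, $d=0$ as well. The fluid data at $\eta_*$ are therefore zero, and so is the whole mode.

In particular the allowed values $K\approx2.477$ and $3.720$, found in Ref.~\cite{LHBN} with $\ell\le2$, have no counterparts in the full hierarchy.

\subsection{Quantisation with irreversible recoupling}
\label{sect:irrev}

The original reason for quantisation was that linear perturbations should not diverge at the second big bang, and this can be imposed without requiring a mirror image. Suppose that scattering beyond the FCB still damps anisotropy as $\eta$ increases. In the same instantaneous approximation, recoupling at $\eta_r$ then erases the multipoles with $\ell\ge2$. It conserves energy and momentum, so $d$, $x_1$ and $\Phi$ are continuous. We call $k$ allowed if the mode which is finite at $\eta=0$ is finite at $2\ei$ as well.

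To state the result, define
\be
\vartheta(k)=2kT+\arctan\left(\frac{2}{\sqrt3}\tan\frac{2k\eta_*}{\sqrt3}\right),
\ee
taking the continuous branch with $\vartheta(0)=0$.

\emph{The allowed wave numbers form an infinite discrete subset of $(0,\infty)$. Above some threshold there is exactly one for each large integer $n$, and no others, with}
\be
\vartheta(k_n)=\left(n+\tfrac12\right)\pi+O(1/n).
\label{eqn:rule}
\ee

The fluid has one finite and one divergent solution at each big bang~\cite{LHBN}. By reflection, the solution finite at $2\ei$ has $(d,x_1)\propto(d^*,-x_1^*)$ at $\eta_r$. Writing $\langle\cdot\rangle$ for the average over $\mu$, and using $x_1=i\sqrt3\langle\mu D\rangle$, the exact condition is therefore
\be
\Delta(k)\equiv\left\langle\left(x_1^*+i\sqrt3\mu d^*\right)D(\eta_r,\mu)\right\rangle=0 .
\label{eqn:Delta}
\ee
The function $\Delta$ is analytic for ${\rm Re}\,k>0$. We estimate it for large ${\rm Re}\,k$ in the strip $|{\rm Im}\,k|\le1$.

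In the fluid phase the potential obeys $\ddot\Phi+4\Hc\dot\Phi+\frac13(4a^2+k^2)\Phi=0$~\cite{LHBN}. For $w=a^2\Phi$ this becomes
\be
\ddot w+\left[\tfrac13k^2-\tfrac23\left(a^2+s^2\right)\right]w=0,
\ee
with $V=\frac32k(\dot w-\Hc w)$. On $(0,\eta_*]$ the potential in this equation is $2/\eta^2$ plus a bounded function. The standard Volterra estimate for the regular solution of a radial wave equation~\cite{Newton} then shows that, suitably normalised, $\frac12k^2w=zj_1(z)+O(1/k)$ with $z=k\eta/\sqrt3$, and likewise for the $z$ derivative. With $\theta=k\eta_*/\sqrt3$ this gives
\be
d^*=\cos\theta+O(1/k),\qquad x_1^*=\sin\theta+O(1/k).
\ee

Next we bound the gravitational term in \cref{eqn:los}. Let $Y(t)$ be the largest of $|d|$, $|x_1|$ and $|x_2|$ at time $\eta_*+t$, and put $g(t)=1/(1+|k|t)$. By \cref{eqn:constraints}, $|W|\le CY/|k|^2$. The average of $e^{-ik\mu t}$ against a fixed polynomial in $\mu$ is $O(g)$, so
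\be
Y\le Cg+\frac{C}{|k|}\,g*Y ,
\ee
where $*$ denotes convolution in $t$. For $t\le2T$ we have $g*g\le Cg\log|k|/|k|$. Hence $Y\le Cg$ for large $k$, and the gravitational term contributes $O(|k|^{-3}\log|k|)$ to $\Delta$.

What remains of $\Delta$ is the average of $e^{-2ik\mu T}$ against
\be
x_1^*d^*(1+3\mu^2)+i\sqrt3\mu\left(d^{*2}-x_1^{*2}\right).
\ee
Integrating by parts in $\mu$, we obtain
\be
\begin{aligned}
2kT\Delta={}&2\sin2\theta\sin2kT\\
&-\sqrt3\cos2\theta\cos2kT+O(1/k).
\end{aligned}
\ee
For real $k$ the explicit terms equal $-(3+\sin^22\theta)^{1/2}\cos\vartheta$, and $d\vartheta/dk\ge2T$. The error is analytic in the strip, so by Cauchy's inequality its derivative is also $O(1/k)$. There is thus exactly one zero of $\Delta$ within $O(1/k)$ of each large zero of $\cos\vartheta$, and none elsewhere at large $k$. Analyticity makes the remaining zeros isolated, which completes the argument.

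The mean asymptotic spacing is
\be
\Delta k=\frac{\pi}{2\left(\ei-\eta_*+\eta_*/\sqrt3\right)} .
\ee
For the value $\eta_*=0.013$ used in Ref.~\cite{LHBN} this is about $0.490$, against $0.847$ for a perfect fluid. By the previous subsection, none of these modes is a palindrome.

\section{Results for a general ionisation history}
\label{sect:general}

Instantaneous decoupling is an idealisation, and Ref.~\cite{PH} proposed that its finite duration would restore the palindromic modes. We therefore turn to the complete photon equations, taking $\kappa\le0$ until \cref{sect:closed}.

\subsection{The Boltzmann equations in spectral form}

We use Eqs.~(33)--(37) of Hu, Seljak, White and Zaldarriaga~\cite{HSWZ}, dividing each of their multipoles by $\sqrt{2\ell+1}$ and reversing the sign of their $\Phi$. Scalar, vector and tensor modes have $m=0,1,2$ respectively, and $q^2=k^2+(m+1)\kappa$ with $q>0$. For $\ell\ge m$ the temperature hierarchy is
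\be
\dot x_\ell=b_\ell x_{\ell-1}-b_{\ell+1}x_{\ell+1}-\Gamma x_\ell+S_\ell,
\label{eqn:hier}
\ee
where $\Gamma=an_e\sigma_T$ is the opacity and
\be
b_\ell^2=\frac{(\ell^2-m^2)(q^2-\ell^2\kappa)}{4\ell^2-1}.
\label{eqn:b}
\ee
The sources vanish for $\ell>2$. For scalars they are
\be
S_0=\Gamma x_0+\dot\Phi,\quad S_1=\frac{\Gamma v_b+k\Psi}{\sqrt3},\quad S_2=\Gamma P,
\ee
where $v_b$ is the baryon velocity and $P=(x_2-\sqrt6E_2)/10$. For vectors $S_2=\Gamma P$, and we will not need the form of $S_1$. For a tensor mode of amplitude $h$, $S_2=\Gamma P-\dot h/\sqrt5$.

The polarisation multipoles $\bm E=(E_\ell,B_\ell)$ obey
\be
\dot{\bm E}=\mathsf A\bm E-\Gamma\bm E-\sqrt6\,\Gamma P\,\bm e,
\label{eqn:pol}
\ee
where $\mathsf A$ is an antisymmetric streaming matrix and $\bm e$ is the unit vector along $E_2$. We consider square-summable multipoles, with norm $\|\cdot\|$. All the couplings grow at most linearly in $\ell$. By Carleman's criterion~\cite{Akhiezer} the streaming operators are then essentially skew-adjoint, so streaming preserves the norm and Duhamel's formula applies.

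Our assumptions are as follows. The opacity is continuous and nonnegative, is at least $c/\eta^2$ near the big bang for some $c>0$, and is $O(s^2)$ near the FCB. This holds if the early universe is ionised, whatever happens later. The perturbation variables, including the metric derivatives in $S_\ell$, grow no faster than a power of $1/\eta$ as $\eta\to0$, so that isocurvature and decaying modes are admitted. Finally, the sources are integrable up to the FCB, which we verify for the standard matter content in \cref{sect:metric}.

To replace the variable $\mu$, define polynomials by $p_m=1$ and
\be
\lambda p_\ell=b_{\ell+1}p_{\ell+1}+b_\ell p_{\ell-1}.
\ee
They satisfy $p_\ell(-\lambda)=(-1)^{\ell-m}p_\ell(\lambda)$, and are a complete orthonormal set for an even probability measure $d\omega(\lambda)$. The recurrence identifies them with known families~\cite{KLS}. For $\kappa=0$ they are Gegenbauer polynomials, with weight proportional to $(k^2-\lambda^2)^m$ on $[-k,k]$. For $\kappa=-1$ they are symmetric continuous Hahn polynomials in $\lambda/2$, with parameters $(m+1\pm iq)/2$ and a weight which is positive on the whole line. In both cases $\omega$ has a positive density on an interval, and this is the property we need.

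With the optical depth $\tau(\eta)=\int_\eta^{\ei}\Gamma\,d\eta'$, set
\be
\begin{aligned}
U(\eta,\lambda)&=e^{-\tau}\sum_\ell(-i)^\ell x_\ell\,p_\ell(\lambda),\\
S(\eta,\lambda)&=e^{-\tau}\sum_{\ell\le2}(-i)^\ell S_\ell\,p_\ell(\lambda).
\end{aligned}
\ee
\Cref{eqn:hier} becomes $\dot U=-i\lambda U+S$. Near the big bang $1/\eta\le C(1+\tau)$, and $\Gamma\,d\eta=-d\tau$. It follows that $\|U\|\to0$ as $\eta\to0$, and that the coefficients of $S$ are integrable over $(0,\ei)$. Therefore
\be
U(\eta,\lambda)=\int_0^\eta e^{-i\lambda(\eta-\eta')}S(\eta',\lambda)\,d\eta' .
\label{eqn:U}
\ee
This is entire in $\lambda$, and is bounded by $C(1+|\lambda|)^2$ in the lower half plane.

\subsection{The photon distribution}
\label{sect:photons}

We consider two boundary conditions, corresponding to reflection and to finiteness.

(R) At the FCB, $x_\ell=0$ for all sufficiently large odd $\ell$, or for all sufficiently large even $\ell$.

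(F) The multipoles are continuous at the FCB. Beyond it they obey the time reverse of \cref{eqn:hier}, up to a second big bang, under the same assumptions as above. The opacity and sources there need not mirror our own.

Condition (R) is gauge invariant, and is weaker than the conditions imposed in Ref.~\cite{PH}. Neither (R) nor (F) places a boundary condition on the polarisation. Our main result is the following.

\emph{In a flat or open universe, at any wave number and for any ionisation history, either (R) or (F) implies}
\be
x_\ell=0\quad(\ell\ge1),\qquad \bm E=0,
\label{eqn:main}
\ee
\emph{for all $0<\eta<\ei$. For a tensor mode it also implies $\dot h=0$.}

Under (R), one of the combinations $U(\ei,\lambda)\pm U(\ei,-\lambda)$ equals a polynomial almost everywhere with respect to $\omega$. Since it is entire, it equals that polynomial everywhere. Hence $U(\ei,\lambda)$ is polynomially bounded in the upper half plane.

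Under (F), we apply \cref{eqn:U} starting from the second big bang. Time reversal sends $\lambda\mapsto-\lambda$, so this represents $U(\ei,\lambda)$ by an entire function which is polynomially bounded in the upper half plane. The two representations agree on an interval, and so coincide.

In either case the backward formula
\be
\begin{aligned}
U(\eta,\lambda)={}&e^{i\lambda(\ei-\eta)}U(\ei,\lambda)\\
&-\int_\eta^{\ei}e^{i\lambda(\eta'-\eta)}S(\eta',\lambda)\,d\eta'
\end{aligned}
\ee
carries the upper half plane bound to every earlier time. By Liouville's theorem $U(\eta,\lambda)$ is a polynomial in $\lambda$, and the lower half plane bound limits its degree to two. Only finitely many multipoles, with $\ell\le m+2$, can therefore be present at any time.

We now descend the hierarchy. If $x_j$ vanishes identically for all $j\ge\ell$, where $\ell\ge3$, then \cref{eqn:hier} reads $b_\ell x_{\ell-1}=0$. Repeating this step gives $x_\ell=0$ for all $\ell\ge2$. Thus $P=-\sqrt6E_2/10$, and \cref{eqn:pol} yields
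\be
\frac{d}{d\eta}\|\bm E\|^2=-2\Gamma\left(\|\bm E\|^2-\tfrac35|E_2|^2\right)\le-\tfrac45\Gamma\|\bm E\|^2 .
\ee
The optical depth to the big bang diverges at least as fast as $1/\eta$, while $\|\bm E\|$ grows at most as a power. Hence $\bm E=0$ and $P=0$. The $\ell=2$ equation now gives $x_1=0$ for scalars and vectors, and $\dot h=0$ for tensors, as claimed.

The same proof applies to any massless species which starts streaming at a finite time with finitely many nonzero multipoles. Its initial data add to \cref{eqn:U} a polynomial times an exponential which is bounded in the lower half plane.

\subsection{Consequences for the metric and the matter}
\label{sect:metric}

The adiabatic growing mode has $V=\frac12k\eta\Psi(0)+o(\eta)$ with $\Psi(0)\ne0$~\cite{MB}. This contradicts \cref{eqn:main}, so \emph{no adiabatic mode satisfies (R) or (F)}. The conclusion is unaffected by massive neutrinos or other species which couple to the photons only through gravity.

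For a tensor mode, a collisionless species with no initial anisotropy is driven only by $\dot h$. There is then no anisotropic stress at all, and the wave equation reduces to $(k^2+2\kappa)h=0$. So there are no gravitational waves either.

To classify the scalar modes completely, we take the standard content of photons, massless neutrinos, and pressureless baryons and cold dark matter (CDM). The neutrino multipoles $n_\ell$ obey \cref{eqn:hier} with $\Gamma=0$. For each species define $d_i=\delta_i/[3(1+w_i)]-\Phi$. With $R=3\rho_b/4\rho_\gamma\propto a$, and $v_\gamma=V$, we have
\be
\begin{aligned}
\dot d_i&=-kv_i/3,\\
\dot v_c&=-\Hc v_c+k\Psi,\\
\dot v_b&=-\Hc v_b+k\Psi+\Gamma(V-v_b)/R .
\end{aligned}
\label{eqn:matter}
\ee
Let $\beta=12\pi Ga^2\sum_i(\rho_i+p_i)$, and let a bar denote an average weighted by $\rho_i+p_i$. The Einstein equations~\cite{HSWZ,MB} are
\begin{align}
(k^2-3\kappa+\beta)\Phi&=-\beta\left(\bar d+\Hc\bar v/k\right),\label{eqn:poisson}\\
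k\sqrt{k^2-3\kappa}\,(\Phi-\Psi)&=\frac{32\pi Ga^2}{\sqrt5}(\rho_\gamma x_2+\rho_\nu n_2),\label{eqn:shear}\\
k(\dot\Phi+\Hc\Psi)&=\beta\bar v/3 .\label{eqn:mom}
\end{align}
If we use $av_b$ and $av_c$ as variables, the first two express $a\Phi$ and $a\Psi$ with coefficients which are bounded at the FCB. Apart from streaming, the evolution equations then have bounded coefficients too. Every solution therefore reaches the FCB with $\Phi$, $\Psi$ and $v_b$ of order $s$, and with $\dot\Phi$ bounded, as we assumed.

Suppose the neutrinos stream freely from a fluid state at some early time, while the photons are still scattering, and that both species satisfy (R). Then $n_\ell=0$ for $\ell\ge1$, and the first two neutrino equations give $n_0=-\Psi$ and $\dot n_0=\dot\Phi$. So $W$ is constant, and hence zero. By \cref{eqn:shear}, $\Phi=\Psi=0$.

The photon equations reduce to $\dot x_0=0$ and $kx_0=-\Gamma v_b$, and letting $\eta\to\ei$ shows that both sides of the latter vanish. \Cref{eqn:matter} then makes $av_b$ constant, so $v_b=0$. Finally \cref{eqn:mom,eqn:poisson} give $v_c=0$ and
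\be
\rho_b\delta_b+\rho_c\delta_c=0 .
\ee
\emph{The only scalar mode which survives is the compensated baryon--CDM isocurvature mode}~\cite{GDK}. It exists for every $k$, and perturbs neither the metric nor the radiation.

\section{Some results for closed universes}
\label{sect:closed}

For $\kappa>0$ the scalar harmonics have $q=\nu\sqrt\kappa$ with $\nu=3,4,\ldots$. By \cref{eqn:b} the hierarchy then ends at $\ell=\nu-1$. The $p_\ell$ are discrete Chebyshev polynomials~\cite{KLS}, and $\omega$ gives equal weight to the $\nu$ points
\be
\lambda/\sqrt\kappa=-(\nu-1),\,-(\nu-3),\ldots,\nu-1 .
\label{eqn:lattice}
\ee
An identity on this finite set cannot be continued analytically, so we proceed by estimates instead. These cover $\kappa=0$ as well.

We use the matter content of \cref{eqn:matter,eqn:poisson,eqn:shear,eqn:mom}, in a universe which expands forever. The neutrinos make up a fraction $0<f<1$ of the radiation and stream freely from the start. A massless neutrino is natural here, being a prediction of the $CPT$-symmetric model~\cite{BFT}. We normalise the adiabatic mode~\cite{MB} by $d_i\to1$ as $\eta\to0$. Its velocities are $O(\eta)$, its quadrupoles are $O(\eta^2)$, and the other multipoles tend to zero.

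\emph{For every such background with $\kappa\ge0$ there are constants $c_0,C_0,k_0>0$ with the following property. For all $k\ge k_0$, the even and the odd neutrino multipoles of the adiabatic mode at the FCB each have norm between $c_0$ and $C_0$.}

Thus a closed universe has only finitely many adiabatic palindromic modes, and the short-wavelength modes are not even approximately palindromic. The key step is the bound
\be
|W|\le C\left[\frac1{(1+k\eta)^2}+\frac1{k\sqrt\eta}\right]
\label{eqn:Wbound}
\ee
for large $k$, which we derive first. From now on $y=k\eta$, a prime on a function of $y$ means $d/dy$, and constants $C$ are independent of $k$ and $\eta$.

\subsection{Evolution outside the horizon}

Fix a small $y_0$, put $\epsilon=y_0+1/k$, and define
\be
Z=(u_\gamma,u_\nu,u_2)=\left(\frac{V+Rv_b}{y},\frac{v_\nu}{y},\frac{n_2}{y^2}\right).
\ee
Let $M$ be the supremum over $0<y\le y_0$ of $1$, $|Z|$, $|d_i|$, $|v_b|/y$, $|v_c|/y$ and $|x_2|/y^2$. It is finite for each $k$, and we wish to bound it uniformly.

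In this range $\Hc=1/\eta$ and $\beta=6/\eta^2$ up to relative errors $O(\eta)$, while $R$ and the weights of the matter species are $O(\eta)$. \Cref{eqn:poisson,eqn:shear} give $|\Phi|+|\Psi|\le CM$. We also have
\be
\begin{gathered}
|d_i-1|\le Cy^2M,\qquad \|n_{\ell\ge3}\|\le Cy^3M,\\
\|(x_{\ell\ge2},\bm E)\|\le C\eta y^2M,\qquad |v_b-V|\le C\eta yM .
\end{gathered}
\label{eqn:small}
\ee
The first two follow by direct integration. For the third, these multipoles are driven only by $b_2x_1$, and their collision matrix is $-\Gamma$ times a symmetric matrix with eigenvalues $1$ and $3/10$. For the fourth, $v_b-V$ is damped at a rate of at least $\Gamma$ and driven by terms of size $CkM$. In both cases $\Gamma\ge c/\eta^2$ limits the time over which the driving accumulates to $O(\eta^2)$.

With $\bar u=(1-f)u_\gamma+fu_\nu$, the constraints now read
\be
\begin{aligned}
\Phi&=-1-\bar u+O(\epsilon M),\\
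\Phi-\Psi&=12fu_2/\sqrt5+O(\epsilon M).
\end{aligned}
\label{eqn:early}
\ee
Thomson drag cancels in the combination
\be
(V+Rv_b)'=d_\gamma+W+R\Psi-\sqrt3\,b_2x_2/k .
\label{eqn:Vhat}
\ee
Using this and the neutrino hierarchy we obtain, up to errors $O(\epsilon M)$,
\be
\begin{aligned}
yu_\gamma'&=-u_\gamma-2\bar u-12fu_2/\sqrt5-1,\\
yu_\nu'&=-u_\nu-2\bar u-12fu_2/\sqrt5-1,\\
yu_2'&=-2u_2+2u_\nu/(3\sqrt5).
\end{aligned}
\ee
The matrix $\mathsf M$ of this system has the eigenvalue $-1$, belonging to $u_\gamma-u_\nu$. Its other eigenvalues are the roots of $z^2+5z+6+8f/5$. All have negative real part. Since $Z$ is bounded as $y\to0$, it equals the integral of the forcing against $(y/\tilde y)^{\mathsf M}d\tilde y/\tilde y$ over $0<\tilde y<y$. Hence $|Z|\le C(1+\epsilon M)$.

\Cref{eqn:matter} gives $|v_c|\le y\sup|\Psi|$. Together with \cref{eqn:small,eqn:early}, this shows that $M\le C(1+\epsilon M)$. Choosing $y_0$ small and $k$ large, we conclude that $M\le C$, which proves \cref{eqn:Wbound} for $y\le y_0$.

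\subsection{Evolution up to the FCB}

For $y\ge y_0$ we use the quadratic form
\be
\begin{aligned}
\En^2={}&d_\gamma^2+d_\nu^2+\sum_{\ell\ge1}\left(x_\ell^2+n_\ell^2\right)\\
&+\|\bm E\|^2+\tfrac13R\left(v_b^2+v_c^2\right).
\end{aligned}
\ee
Streaming conserves this. Expansion and scattering can only decrease it, the drag terms contributing $-\frac23\Gamma(V-v_b)^2$ to its derivative. Only the gravitational forces remain, so
\be
\dot\En\le Ck\left(1+\sqrt a\right)\left(|\Phi|+|\Psi|\right).
\label{eqn:energy}
\ee

The background satisfies $a\ge\eta/C$ and $\Hc\le C(a+1/a)$, and the matter velocities are at most $C\En/\sqrt a$. Writing $d_m=|d_b|+|d_c|$, \cref{eqn:poisson,eqn:shear} give
\be
|\Phi|+|\Psi|\le\frac{C}{k^2}\left[\frac{\En}{a^2}\left(1+\frac{\Hc}{k}\right)+\frac{d_m}{a}+\frac{\Hc\En}{ka^{3/2}}\right].
\ee
Let $\En_+(\eta)$ be the larger of $1$ and the maximum of $\En$ since $y=y_0$. Integrating $\dot d_i=-kv_i/3$ gives $d_m\le Ck\sqrt\eta\,\En_+$. Treating $a\le1$ and $a\ge1$ separately, we find
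\be
\left(1+\sqrt a\right)\left(|\Phi|+|\Psi|\right)\le C\En_+\left[\frac1{y^2}+\frac1{k\sqrt\eta}\right].
\ee
The integral of $k$ times the last bracket, from $\eta=y_0/k$ to $\ei$, is at most $1/y_0+2\sqrt{\ei}$. Gronwall's inequality applied to \cref{eqn:energy} therefore bounds $\En_+$ independently of $k$. This establishes \cref{eqn:Wbound}, and also provides the constant $C_0$.

\subsection{Parity of the neutrinos at the FCB}

In the spectral representation, the neutrino distribution at the FCB is $e^{-i\lambda\ei}A(\lambda)$, where
\be
A(\lambda)=1-i\lambda\int_0^{\ei}e^{i\lambda\eta}W(\eta)\,d\eta .
\label{eqn:A}
\ee
Its even and odd parts in $\lambda$ contain the even and odd multipoles. By \cref{eqn:Wbound}, $\int|W|\,d\eta\le C/k$. On the range $|\lambda|\le\xi k$, with $\xi$ small and fixed, the two parts are therefore $\cos\lambda\ei+O(\xi)$ and $-i\sin\lambda\ei+O(\xi)$.

As $k\to\infty$ the $\omega$-measure of this range tends to $\xi$. The mean of $\cos2\lambda\ei$ over it tends to zero, by summing a geometric series over \cref{eqn:lattice}, or by integrating if $\kappa=0$. The one exception is when
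\be
\sqrt\kappa\,\ei=N\pi/2,\qquad N=1,2,\ldots
\label{eqn:resonance}
\ee
Away from these curvatures, each part has norm at least $\sqrt\xi\,(2^{-1/2}-C\xi)-o(1)$. Taking $\xi$ small enough proves the claim.

\subsection{The resonant curvatures}

When \cref{eqn:resonance} holds, light from one point refocuses after the time $2\ei$, and one might expect a new quantisation of the curvature. We show that this is spoilt by the decay of the potentials at horizon entry.

The factor $e^{-2i\lambda\ei}$ now takes the same value, $1$ or $-1$, at every point of \cref{eqn:lattice}. The two norms we seek are thus those of the even and odd parts of $A$, in some order. The even part is bounded below as before. Suppose, for a contradiction, that the odd part
\be
-i\frac{\lambda}{k}\int_0^{k\ei}\cos(\lambda y/k)\,W\,dy
\label{eqn:odd}
\ee
tends to zero in norm along a sequence $k\to\infty$. By \cref{eqn:Wbound}, a subsequence of the $W$, regarded as functions of $y$, converges weakly on bounded intervals to a real function $W_0$ with $|W_0|\le C(1+y)^{-2}$.

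Take a smooth even function $\phi(\mu)$ supported in $0<|\mu|<1$, and integrate \cref{eqn:odd} against $(k/\lambda)\phi(\lambda/k)\,d\omega$. We find $\int G_kW\,dy\to0$, where
\be
G_k(y)=\int\phi(\lambda/k)\cos(\lambda y/k)\,d\omega(\lambda).
\ee
These Riemann sums converge to $\langle\phi\cos\mu y\rangle$, uniformly on bounded intervals. By Poisson summation $|G_k|\le C(1+r)^{-2}$, where $r$ is the distance from $y$ to the nearest multiple of $\pi k/\sqrt\kappa$. So $\int_0^{k\ei}|G_k|\,dy\le C$, and by \cref{eqn:Wbound} the range $y\ge y_1$ contributes at most $C[y_1^{-2}+(ky_1)^{-1/2}]$. Letting $k$ and then $y_1$ tend to infinity, and using the freedom in $\phi$, we obtain
\be
\int_0^\infty W_0(y)\cos\mu y\,dy=0\qquad(|\mu|<1).
\ee
The Laplace transform $\hat W(p)$ of $W_0$ is therefore purely imaginary on the segment $p=i\mu$, $|\mu|<1$. By Schwarz reflection it extends to an odd analytic function near $p=0$.

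We next find the equation obeyed by $W_0$. On bounded intervals of $y$, the bound on $\En$ shows that $Rv_b$ and the matter contribution to $\bar v$ are $O(\sqrt\eta)$. The damping argument used for \cref{eqn:small} gives $x_2=O(1/k)$. All of these vanish in the limit. By \cref{eqn:Vhat} the photons become a perfect fluid, and the neutrinos obey the flat equation:
\be
\begin{gathered}
d_\gamma'=-V/3,\qquad V'=d_\gamma+W_0,\\
D_\nu'=-i\mu(D_\nu+W_0).
\end{gathered}
\label{eqn:limit}
\ee
Initially $d_\gamma=D_\nu=1$ and $V=0$. With $\sigma=6fn_2/\sqrt5$, \cref{eqn:shear,eqn:mom} become $\Phi-\Psi=2\sigma/y^2$ and $\Phi'+\Psi/y=2\bar v/y^2$, the latter in the sense of distributions. Eliminating $\Phi$ and $\Psi$ gives
\be
y^2(yW_0)'+2\left(y\sigma'-3\sigma\right)=4y\bar v .
\ee
Its Laplace transform is
\be
p\frac{d^3\hat W}{dp^3}+2\frac{d^2\hat W}{dp^2}+2p\frac{d\hat\sigma}{dp}+8\hat\sigma=4\frac{d\hat v}{dp},
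\label{eqn:laplace}
\ee
where $\hat v$ is the transform of $\bar v$.

Put $Q=1+p\hat W$ and $\alpha=\pi/2-\arctan p$. \Cref{eqn:limit} gives $\hat D_\nu=Q/(p+i\mu)-\hat W$ and $\hat V=Q/(p^2+\frac13)$. Since $\sigma=-6f\langle P_2D_\nu\rangle$ and $v_\nu=3i\langle\mu D_\nu\rangle$, we have
\be
\begin{aligned}
\hat\sigma&=3fQ\left[(1+3p^2)\alpha-3p\right],\\
\hat v&=Q\left[3f(1-p\alpha)+\frac{1-f}{p^2+\frac13}\right].
\end{aligned}
\ee
Now let $p\to0$. Because $\hat W$ is odd, its terms drop out of \cref{eqn:laplace}, and $Q=1+O(p^2)$. The left-hand side tends to $12\pi f$ and the right-hand side to $-6\pi f$. This is impossible for $f>0$, so the claim holds at the resonant curvatures too.

\section{Interpretation of the boundary conditions}
\label{sect:interp}

We can now see why the earlier calculations found solutions. Truncating the hierarchy at $\ell=L$ replaces $\omega$ by a measure on $L+1$ points, so that only finitely many propagation speeds are present. Symmetry at the FCB is then a set of $\lceil L/2\rceil$ equations for the single unknown $k$. There is just one equation when $L=1$ or $2$, the two cases studied in Ref.~\cite{LHBN}, whose results remain correct for those fluids.

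The modes of Ref.~\cite{PH} solve the equations after recombination, because the multipoles at that epoch are chosen to make them do so. The radiation must be prepared with just the anisotropy that will cancel when it reaches the FCB. \Cref{sect:photons} shows that no history of Thomson scattering can prepare it in this way.

The curvatures of Refs.~\cite{DH1,DH2} are obtained by aligning an infinite ladder of palindromic modes with the integers $\nu$. By \cref{sect:closed}, no curvature supports such a ladder when massless neutrinos are present. The calculation in Ref.~\cite{DH2} treats all the radiation as decoupling at recombination, but it evolves the higher multipoles with flat-space couplings [their Eq.~(8)]. Since \cref{sect:photons} allows arbitrary sources at $\ell\le2$, it applies to that hierarchy directly, and excludes a mirrored mode which has a nonzero quadrupole at any time after starting from a fluid state.

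Reference~\cite{LHBN} regards a reflecting boundary, a double cover and a continued universe as observationally equivalent. Once scattering is included, a continued universe must also be assigned a thermodynamic arrow of time. If the arrow reverses at the FCB, condition (F) applies and the CMB is featureless, just as for a reflecting boundary. If it does not, the model of \cref{sect:irrev} shows that a discrete spectrum can remain. That a transparent universe exposes time-symmetric boundary conditions to observation is known from recollapsing models~\cite{Craig}. Our result also bears on the suggestion of Boyle and Turok~\cite{BT} that massless fields might obey a reflecting condition at the FCB: for thermal photons in a flat or open universe, such a condition is incompatible with the observed anisotropies.

\section{Conclusions}
\label{sect:conclusions}

We have determined the palindromic spectrum of a flat or open universe with the complete linear Boltzmann equations. It contains no mode which perturbs the CMB, for any recombination or reionisation history. In a closed universe with massless neutrinos, at most finitely many adiabatic modes are palindromic, and no choice of curvature changes this. The weaker requirement of finiteness at the second big bang, with irreversible recoupling, still quantises the wave numbers of a radiation-$\Lambda$ universe, according to \cref{eqn:Delta,eqn:rule}.

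Two questions remain. The threshold $k_0$ of \cref{sect:closed} has not been evaluated, and that section does not include massive neutrinos, so isolated low harmonics of a closed universe are not excluded. They can be tested individually with \cref{eqn:A}. Also, we have derived the irreversible spectrum only without matter, and its explicit form only at large $k$. Extending it to a realistic universe, and comparing it with the CMB as was done for the earlier spectra~\cite{BHL,PH}, would be the way to test whether the FCB leaves an observable imprint.

\end{document}
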